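\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\title{Metric Normalization of Projective Cycle Spaces\\ by Counting Incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The mean squared normal velocity of a moving cycle defines the Wasserstein metric
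on the generic locus of an irreducible Chow subvariety $X$.  J.~Yang proved that
the completion of this metric is the normalization $X^\nu$, that it satisfies a
H\"older bound, and that it does not depend on the generic locus.  We give a short
proof of the whole theorem.  Crofton's formula bounds the Wasserstein area of a
disk of cycles by a count of roots of one polynomial.  A finite projection and the
intermediate value theorem turn this into a diameter bound for connected open
subsets of $X^\nu$.  The proof needs no potentials, currents, or Sobolev functions,
and no resolution of the parameter space.  For hypersurfaces of degree $d$ it gives
the sharp exponent $1/d$ in all degrees at once.
\end{abstract}

\medskip\noindent\textbf{Keywords.} Wasserstein geometry; Chow forms; Crofton formula; metric completion; normalization.

\medskip\noindent\textbf{MSC 2020.} Primary 49Q22, 14C05; Secondary 53C65, 32C20.

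\section{Introduction}

The motion of a projective cycle $Z_t$ can be recorded algebraically, by its Chow
form, or metrically, by its normalized volume measure $\mu_t$.  In the second
picture a motion with normal velocity $N_t$ has kinetic energy
\begin{equation}\label{eq:intro-energy}
  \int |N_t|^2\,d\mu_t .
\end{equation}
This energy may blow up as the cycle degenerates.  The problem is to determine
which points are added when the associated length metric is completed.

Consider an irreducible reduced closed subvariety $X\subset\Chow_{m,D}(\PP^n)$,
with normalization
\[
  \nu:Y=X^\nu\longrightarrow X .
\]
On an admissible Zariski-open set $B\subset X_{\rm reg}$
(Definition~\ref{def:admissible}), the energy \eqref{eq:intro-energy} is a smooth
tensor $g_B$, called the Wasserstein metric.  Write $d_B$ for its length distance.
The following is the main theorem of Yang \cite{Yang}.

\begin{theorem}[Metric normalization]\label{thm:intro-main}
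The identity of $B$ extends to a homeomorphism from $X^\nu$ onto the completion of
$(B,d_B)$.  The distance $\bar d$ thus obtained on $Y=X^\nu$ is independent of $B$
and makes $Y$ compact, complete, and geodesic.  If $h_Y$ is the chordal distance of
a projective embedding of $Y$, then
\[
  \bar d(y,z)\le C\,h_Y(y,z)^\beta\qquad(y,z\in Y)
\]
for some $C,\beta>0$.  In particular, the completion separates the branches of $X$
at each Chow point and contracts each fiber of a resolution of $Y$.
\end{theorem}

Our purpose is to give a short proof.  The detailed statement is
Theorem~\ref{thm:main}, which contains all assertions of
\cite[Theorems~1.1 and~2.8]{Yang}.  No result of \cite{Yang} is assumed.  The
ambient action identity of that paper is a separate theorem, which we neither use
nor reprove.

The proof gives a formula for $\beta$.  For the space of all hypersurfaces of
degree $d$ the formula reads $\beta=1/d$, which is the optimal value found in
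\cite{Yang}; see Corollary~\ref{cor:hypersurfaces}.

\subsection{Proof outline}

Fix a finite linear projection $\pi:Y\to\PP^q$, of degree $k$.  The theorem follows
quickly from one estimate:
\begin{equation}\label{eq:intro-key}
  \diam_{d_B}(U\cap B)\le C\,\bigl(\diam\pi(U)\bigr)^\alpha
  \qquad\text{for every connected open }U\subset Y.
\end{equation}
The $g_B$-area of a holomorphic curve in $B$ is at most the volume swept out by its
cycles.  By Crofton's formula, that volume is an average number of incidences with
a linear space $L$.  Over a line in $\PP^q$, incidences occur at the roots of a
polynomial of degree at most $k$, the product of the Chow forms in a fiber of
$\pi$.  Their number is therefore bounded, and the planes $L$ having an incidence
over a disk of radius $r$ form a set of measure $O(r^{2\alpha})$.  So the area over
this disk is $O(r^{2\alpha})$, and averaging gives paths of length $O(r^\alpha)$
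between nearby fibers of $\pi$.  It follows that $U\cap B$ is covered by $k$ small
$d_B$-balls.  Since $Y$ is normal, $U\cap B$ is connected, and
\eqref{eq:intro-key} follows.

\subsection{Relation to previous work}

Antonini, Cavalletti, and Lerario introduced the inner Wasserstein distance for
hypersurfaces \cite{ACL}.  Cavalletti, Cecchi, and Lerario extended it to cycle
spaces of compact K\"ahler manifolds \cite{CCL}.  They proved that it is finite,
complete, and geodesic, and that the Weil--Petersson completion of the good locus
of a component maps onto that component.

The identification of the completion with $X^\nu$ is due to Yang \cite{Yang}.  That
proof constructs H\"older potentials from Chow forms, computes their curvature by
the Poincar\'e--Lelong formula, and estimates distances on a log resolution of $Y$.
To descend to $Y$, it extends distance functions across the boundary divisor in
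$W^{1,2}$ and proves, by regularizing an inequality of currents, that they are
constant on resolution fibers.  Independence of $B$ is deduced from the action
identity.  All these steps are absent here.  We keep Yang's setting, the
fiber-integral formulas in Lemma~\ref{lem:variation}, and the branch separation
argument in Section~\ref{sec:separation}.  Crofton's identity, sublevel estimates,
and a \L{}ojasiewicz inequality also appear in \cite{Yang}; the first two serve
there to study the potential.

Our averaging step is the planar case of Morrey's Dirichlet growth argument
\cite[Section~3.5]{Morrey}, which Li \cite{Li} applied to K\"ahler distances; see
also \cite{GGZ}.  The work closest to ours in method is that of Guo, Song, and
Sturm \cite{GSS}.  They bound the distance of a K\"ahler metric with H\"older
potentials on the regular locus of a normal variety.  They push the metric forward
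by a finite projection, average over broken segments, and lift the resulting paths,
and they compare inner and ambient distances by \L{}ojasiewicz's theorem.
Section~\ref{sec:normalization} has the same plan, for which priority is theirs.

Adapting \cite{GSS} to cycles would still require Yang's potential and its
curvature, a root perturbation estimate to make the pushed-forward potential
H\"older, and a construction of paths with prescribed monodromy.  Our contribution
is to remove these steps.  The incidence count of Proposition~\ref{prop:fibers}
replaces everything concerning potentials, and the covering argument of
Proposition~\ref{prop:diameter} replaces the monodromy construction.  The principle
behind the latter, that a connected set covered by $k$ small balls is small, is
classical.  It underlies Ostrowski's bound for perturbed roots
\cite[Appendix~A]{Ostrowski}, and it is applied to holomorphic functions on a
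finite cover in \cite[Section~5]{HF}.

\subsection{Organization}

Section~\ref{sec:geometry} defines the metric, bounds its area by incidences, and
states the theorem in full.  Section~\ref{sec:normalization} proves the theorem and
specializes it to hypersurfaces.

\section{Wasserstein area and incidence}\label{sec:geometry}

Throughout, $0\le m<n$ and $D\ge1$, and $X$ and $Y$ are as above.  We suppose that
$q:=\dim X$ is positive, since otherwise there is nothing to prove.  Topological
terms refer to the analytic topology unless qualified.  The Fubini--Study form
$\omega$ has $\int_{\PP^1}\omega=1$, and $|N|^2=\omega(N,JN)$.  The chordal distance
$h$ between two points of a projective space is the Hilbert--Schmidt distance
between the corresponding orthogonal projectors.

A point $b\in X$ represents a cycle $Z_b=\sum_j a_jZ_j$ with support $|Z_b|$, and
hence a probability measure
\[
  \mu_b=\frac1D\sum_j a_j\,\omega^m|_{Z_j^{\rm reg}} .
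\]
This measure determines $b$, because its support is $|Z_b|$ and its density along
$Z_j$ is $a_j/D$.  Thus the functions
\[
  F_\phi(b)=\int\phi\,d\mu_b,\qquad \phi\in C^\infty(\PP^n,\R),
\]
separate the points of $X$.  They are continuous on $X$, by the classical fact that
the integral of a continuous $(m,m)$-form over a cycle is a continuous function on
the Chow variety \cite{Barlet}.

\begin{definition}[Admissible locus]\label{def:admissible}
A nonempty Zariski-open set $B\subset X_{\rm reg}$ is \emph{admissible} if it is
covered by open sets $U$ over which there is a finite decomposition
\[
  Z_b=\sum_i a_i\,(e_i)_*[\widetilde Z_{i,b}]\qquad(b\in U)
\]
of the following kind.  The $a_i$ are fixed positive integers.  The
$\widetilde Z_{i,b}$ are the fibers, connected and of dimension $m$, of proper
holomorphic submersions $p_i:\widetilde Z_i\to U$.  The maps
$e_i:\widetilde Z_i\to\PP^n$ are holomorphic and send the fibers over $b$
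birationally onto the distinct components of $Z_b$.
\end{definition}

This is \cite[Definition~2.1]{Yang} with one condition on the isomorphism loci
omitted, so every locus considered there is allowed.  The set $B$ is a connected
manifold, and we regard it as a dense open subset of $Y$.

Let $\cZ=\{(b,x)\in B\times\PP^n:x\in|Z_b|\}$ and $e(b,x)=x$.  Let $\cZ^\circ$ be
the open part of $\cZ$ where $\cZ$ is a complex submanifold and $\cZ\to B$ is a
submersion.  Fix $b\in B$.  Outside a lower-dimensional analytic set, a point
$x\in|Z_b|$ has exactly one preimage $u$ in $\bigsqcup_i\widetilde Z_{i,b}$, and
the fiber is immersed at $u$.  The proper map $\bigsqcup_i(p_i,e_i)$ is then an
immersion at $u$, and it identifies a neighborhood of $u$ with a neighborhood of
$(b,x)$ in $\cZ$.  Hence the fiber $\cZ_b^\circ$ has full $\mu_b$-measure and
coincides with $\bigsqcup_i\widetilde Z_{i,b}$ up to null sets.

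For $(b,x)\in\cZ^\circ$ and $v\in T_bB$, the \emph{normal velocity} $N_v(x)$ is the
unique vector orthogonal to $T_x|Z_b|$ such that $H_v=(v,N_v(x))$ is tangent to
$\cZ^\circ$.  It is complex linear in $v$.  The Wasserstein metric is
\begin{equation}\label{eq:g}
  g_B(v,v)=\int|N_v|^2\,d\mu_b ,
\end{equation}
and $d_B(b,c)$ is the infimum of the $g_B$-lengths of piecewise smooth paths in $B$
from $b$ to $c$.  This is the metric of \cite[Proposition~2.6]{Yang}.  It is shown
there that $g_B$ is positive definite and computes the squared $W_2$-speed of
$\mu_b$, which explains the name.  We need neither fact.  We treat $d_B$ as a
pseudometric until Section~\ref{sec:separation} shows that it separates points.

Since $T_x|Z_b|$ is a complex subspace, the forms $\omega(N_v,\cdot)$ and
$\omega(JN_v,\cdot)$ vanish on it.  After restriction to $\cZ_b^\circ$ we therefore
have
\begin{align}
  \iota_{JH_v}\iota_{H_v}\,e^*\omega^{m+1}&=(m+1)\,|N_v|^2\,\omega^m,
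  \label{eq:contract-two}\\
  \iota_{H_v}\,e^*(d\phi\wedge\omega^m)&=d\phi(N_v)\,\omega^m .
  \label{eq:contract-one}
\end{align}

\begin{lemma}\label{lem:variation}
The tensor $g_B$ is smooth, so $d_B$ is finite and continuous on $B\times B$.
Moreover,
\begin{equation}\label{eq:lower}
  |F_\phi(b)-F_\phi(c)|\le\|d\phi\|_\infty\,d_B(b,c)\qquad(b,c\in B).
\end{equation}
\end{lemma}

\begin{proof}
Integration along the fibers of the proper submersions $p_i$ preserves smoothness
and commutes with $d$.  By \eqref{eq:contract-two}, $g_B(v,v)$ is the value on
$(v,Jv)$ of the smooth form
\[
  \frac1{D(m+1)}\sum_i a_i\,(p_i)_*e_i^*\omega^{m+1}.
\]
Differentiating $F_\phi=D^{-1}\sum_i a_i(p_i)_*e_i^*(\phi\,\omega^m)$ and using
\eqref{eq:contract-one} gives $dF_\phi(v)=\int d\phi(N_v)\,d\mu_b$.  By
Cauchy--Schwarz, $|dF_\phi(v)|\le\|d\phi\|_\infty\,g_B(v,v)^{1/2}$.  Now integrate
along paths.
\end{proof}

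\subsection{Sublevel sets of Chow forms}

Let $G$ be the Grassmannian of $(n-m-1)$-planes $L\subset\PP^n$, and let $dL$ be
its unitarily invariant probability measure.  Let $V_d$ be the space of forms of
degree $d$ in the Pl\"ucker coordinates, restricted to $G$.  For $P\in V_d$ we
compute $|P(L)|$ at a unit Pl\"ucker vector and put $\|P\|=\max_G|P|$.  The Chow
form of $Z_b$ is a nonzero element of $V_D$, defined up to a scalar, which vanishes
exactly on the planes meeting $|Z_b|$.  Chow forms embed $X$ in $\PP(V_D)$
\cite[Chapter~4]{GKZ}.  Set
\[
  \ell=\min\{m+1,\,n-m\}.
\]
The next lemma is a standard estimate of Cartan--Remez type.

\begin{lemma}\label{lem:sublevel}
For each $d\ge1$ there is $C<\infty$ such that, for all $P\in V_d\setminus\{0\}$
and $\eps>0$, the set $\{L:|P(L)|\le\eps\|P\|\}$ has measure at most
$C\eps^{2/(d\ell)}$.
\end{lemma}

\begin{proof}
Cover $G$ by finitely many closed balls $K$ in its standard matrix charts.  In such
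a chart the Pl\"ucker coordinates are minors of size at most $\ell$, so $P$ becomes
a polynomial $Q$ of degree at most $\sigma=d\ell$.  On $K$, the measure $dL$ is
comparable to Lebesgue measure and $|P|$ is comparable to $|Q|$.  The norms $\|P\|$
and $\max_K|Q|$ on $V_d$ are equivalent.  It therefore suffices to bound the volume
of $\{|Q|\le\eps|Q(a)|\}\cap K$, where $a\in K$ maximizes $|Q|$.  We may assume
$\eps^{1/\sigma}\le1/2$.

For a unit vector $\xi$, factor $Q(a+t\xi)=Q(a)\prod_j(1-t/t_j)$, with at most
$\sigma$ factors.  If $a+t\xi$ lies in the sublevel set, then
$|1-t/t_j|\le\eps^{1/\sigma}$ for some $j$.  This forces
$|t_j|\le2|t|\le2\diam K$, and so $|t-t_j|\le2\eps^{1/\sigma}\diam K$.  Every
complex line through $a$ thus meets the set in area at most $C\eps^{2/\sigma}$.
Integrate over these lines in polar coordinates, whose Jacobian is bounded on $K$.
\end{proof}

\subsection{The incidence bound}

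We recall Crofton's formula.  If $M$ is a complex manifold of dimension $m+1$ and
$e:M\to\PP^n$ is holomorphic, then $e^{-1}(L)$ is discrete for almost every $L$,
and
\begin{equation}\label{eq:crofton}
  \int_M e^*\omega^{m+1}=\int_G\#e^{-1}(L)\,dL .
\end{equation}
Indeed, $I_M=\{(u,L):e(u)\in L\}$ is a complex manifold of the same dimension as
$G$, so discreteness follows from Sard's theorem.  The integral over $I_M$ of the
pullback of $dL$ is the right side of \eqref{eq:crofton}.  Integrating first along
the fibers of $I_M\to M$ gives the pullback by $e$ of an invariant form on $\PP^n$,
which must be a constant multiple of $\omega^{m+1}$.  The case of a linear subspace
$M$ shows that the constant is one.

If $f:S\to B$ is a holomorphic map from a Riemann surface, possibly disconnected,
then $f^*g_B=\varrho^2|dt|^2$ in a local coordinate $t$.  We write $\Area(f)$ for
the total mass of the area form $\varrho^2\,dA(t)$.

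\begin{proposition}\label{prop:area}
For every such map,
\[
  \Area(f)\le D\int_G\#\{s\in S:L\text{ meets }|Z_{f(s)}|\}\,dL .
\]
\end{proposition}

\begin{proof}
The set $M=\{(s,x):(f(s),x)\in\cZ^\circ\}$ is a complex manifold of dimension
$m+1$, submersive over $S$.  Put $e(s,x)=x$.  All multiplicities are at most $D$,
so $\mu_b\le\omega^m|_{\cZ_b^\circ}$.  Hence \eqref{eq:contract-two}, Fubini's
theorem, and \eqref{eq:crofton} give
\[
  \Area(f)\le\int_M e^*\omega^{m+1}=\int_G\#e^{-1}(L)\,dL .
\]
Suppose that $e^{-1}(L)$ is discrete and contains $(s,x)$.  Then $x$ is an isolated
point of $L\cap|Z_{f(s)}|$, because $\cZ^\circ_{f(s)}$ is open in $|Z_{f(s)}|$.  By
B\'ezout's inequality, a linear section of an irreducible projective variety $Z$
has at most $\deg Z$ irreducible components \cite[Example~12.3.1]{Fulton}.  So
there are at most $D$ such points $x$ for each $s$.
\end{proof}

We can now state the theorem in full.

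\begin{theorem}[Metric normalization]\label{thm:main}
Let $B\subset X_{\rm reg}$ be admissible.
\begin{enumerate}
\item The function $d_B$ has a unique continuous extension $\bar d$ to $Y\times Y$.
Thus $\bar d(y,z)=\lim_j d_B(b_j,c_j)$ whenever $b_j,c_j\in B$ tend to $y,z\in Y$.
\item If $h_Y$ is the chordal distance of a projective embedding of $Y$, there are
$C,\beta>0$ such that, for all $y,z\in Y$ and $r>0$,
\[
  \bar d(y,z)\le C\,h_Y(y,z)^\beta,\qquad
  \diam_{d_B}\{b\in B:h_Y(b,y)<r\}\le2Cr^\beta .
\]
\item The function $\bar d$ is a metric inducing the topology of $Y$.  The space
$(Y,\bar d)$ is compact, complete, and geodesic, and it is the completion of
$(B,d_B)$.
\item Distinct points of a fiber of $\nu$ are distinct in the completion.  If
$\rho:R\to Y$ is a resolution that is an isomorphism over $B$, the identity of $B$
extends to a continuous map from $R$ onto the completion, with the same fibers as
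$\rho$.
\item The metric $\bar d$ does not depend on $B$.
\end{enumerate}
\end{theorem}

\section{Metric normalization}\label{sec:normalization}

We first estimate the distance between fibers of a finite projection, then deduce
\eqref{eq:intro-key} and the H\"older bound, and finally separate points.
Constants $C$ may change from line to line.  They depend only on $X$ and on the
chosen projection and embedding.

\subsection{The product of Chow forms over a fiber}

Let $k$ be the degree of $X\subset\PP(V_D)$, and put
\begin{equation}\label{eq:alpha}
  \alpha=\frac1{kD\ell}.
\end{equation}
By Noether normalization, a general linear map $\lambda:V_D\to\C^{q+1}$ vanishes at
no point of $X$ and induces a finite surjection $X\to\PP^q$ of degree $k$.  Let
$\pi:Y\to\PP^q$ be its composition with $\nu$.  Choose a hypersurface
$\Sigma\subset\PP^q$ containing $\pi(Y\setminus B)$ and the critical values of
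$\pi|_B$.  Then
\[
  Y^\circ:=\pi^{-1}(\PP^q\setminus\Sigma)\subset B
\]
is an unramified $k$-sheeted covering of $\PP^q\setminus\Sigma$.

Let $\widehat\Sigma\subset\C^{q+1}$ be the affine cone over $\Sigma$.  For
$w\notin\widehat\Sigma$, each $b\in\pi^{-1}[w]$ has exactly one Chow form $R_{b,w}$
with $\lambda(R_{b,w})=w$.  Define
\[
  P_w=\prod_{b\in\pi^{-1}[w]}R_{b,w}\in V_{kD}.
\]
Thus $P_w(L)=0$ exactly when $L$ meets one of the $k$ cycles over $[w]$.

\begin{lemma}\label{lem:product}
The map $w\mapsto P_w$ extends to a homogeneous polynomial map
$\C^{q+1}\to V_{kD}$ of degree $k$, and $C^{-1}|w|^k\le\|P_w\|\le C|w|^k$.
\end{lemma}

\begin{proof}
A product of nonzero forms on the irreducible variety $G$ is nonzero.  Hence
\[
  ([R_1],\dots,[R_k])\longmapsto
  \frac{\|R_1\cdots R_k\|}{|\lambda(R_1)|\cdots|\lambda(R_k)|}
\]
is a positive continuous function on the compact space $X^k$.  This gives both
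bounds off $\widehat\Sigma$, where $P_w$ is holomorphic and homogeneous of degree
$k$.  By Riemann's extension theorem it extends to an entire map.  An entire
homogeneous map is polynomial, and the bounds persist by continuity.
\end{proof}

\subsection{Distance control between fibers}

\begin{proposition}\label{prop:fibers}
Let $b\in Y^\circ$ and $\zeta\in\PP^q\setminus\Sigma$.  There is a point
$c\in\pi^{-1}(\zeta)$ with
\[
  d_B(b,c)\le C\,h(\pi(b),\zeta)^\alpha .
\]
\end{proposition}

\begin{proof}
We may assume $\zeta\ne\pi(b)$.  Represent $\pi(b)$ and $\zeta$ by unit vectors
$w_0$ and $w_1$ with $\langle w_0,w_1\rangle\ge0$.  Then
$\delta:=|w_1-w_0|\le h(\pi(b),\zeta)$.  For $t\in\C$ put $w_t=(1-t)w_0+tw_1$.  The
set $E=\{t:w_t\in\widehat\Sigma\}$ is finite and contains neither $0$ nor $1$.
Consider the $k$-sheeted covering
\[
  S=\{(t,y)\in(\C\setminus E)\times Y^\circ:\pi(y)=[w_t]\}
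  \longrightarrow\C\setminus E .
\]
If $y_1(t),\dots,y_k(t)$ are its local branches, define a continuous function
$\varrho\ge0$ on $\C\setminus E$ by $\sum_j y_j^*g_B=\varrho^2|dt|^2$.  Every lift
of a path $\gamma$ in $\C\setminus E$ gives a path in $B$ of length at most
$\int_\gamma\varrho\,|dt|$.

We claim that
\begin{equation}\label{eq:growth}
  \int_{|t-\tau|<r}\varrho^2\,dA\le C\,(r\delta)^{2\alpha}
  \qquad(\tau\in\{0,1\},\ 0<r\le1).
\end{equation}
The left side is the area of the map $(t,y)\mapsto y$ on the part $S'$ of $S$ lying
over the disk.  Suppose that $L$ meets $|Z_y|$ for some $(t,y)\in S'$.  Then
$P_{w_t}(L)=0$.  By Lemma~\ref{lem:product}, $P_w$ is Lipschitz on $\{|w|\le3\}$
and $\|P_{w_\tau}\|\ge C^{-1}$, so
\[
  |P_{w_\tau}(L)|\le\|P_{w_\tau}-P_{w_t}\|\le Cr\delta\,\|P_{w_\tau}\| .
\]
By Lemma~\ref{lem:sublevel}, such planes $L$ form a set of measure at most
$C(r\delta)^{2\alpha}$.  Outside the null set $\{P_{w_\tau}=0\}$, the polynomial
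$t\mapsto P_{w_t}(L)$ is nonzero and has at most $k$ roots.  Hence $L$ meets
$|Z_y|$ for at most $k^2$ points $(t,y)\in S'$.  Proposition~\ref{prop:area} now
gives \eqref{eq:growth}.

For $0<\theta<1$, let $\gamma_\theta$ be the broken segment from $0$ to $1$ with
vertex $\frac12+\frac i2\tan\theta$.  Its two legs have length less than one and
make the angle $\theta$ with $[0,1]$.  Use polar coordinates at the two endpoints,
and then Cauchy--Schwarz and \eqref{eq:growth} on the annuli
$2^{-j-1}\le|t-\tau|<2^{-j}$.  The integral of $|t-\tau|^{-2}$ over such an annulus
does not depend on $j$, so
\[
  \int_0^1\!\int_{\gamma_\theta}\varrho\,|dt|\,d\theta
  \le\sum_{\tau=0,1}\int_{|t-\tau|<1}\frac{\varrho\,dA}{|t-\tau|}
  \le C\sum_{j\ge0}(2^{-j}\delta)^\alpha
  \le C\delta^\alpha .
\]
Only finitely many of the paths $\gamma_\theta$ meet $E$.  One of the others
therefore has $\int_{\gamma_\theta}\varrho\,|dt|\le C\delta^\alpha$.  Its lift
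starting at $(0,b)$ ends at a point $(1,c)$, and this $c$ has the required
property.
\end{proof}

\subsection{H\"older control on the normalization}

Proposition~\ref{prop:fibers} does not say on which sheet the path ends.
Connectedness makes this information unnecessary.

\begin{proposition}\label{prop:diameter}
For every connected open set $U\subset Y$,
\[
  \diam_{d_B}(U\cap B)\le C\,\bigl(\diam_h\pi(U)\bigr)^\alpha .
\]
\end{proposition}

\begin{proof}
The variety $Y$ is normal as a complex space \cite[Expos\'e~XII, Section~2]{SGA1}.
On a normal space, bounded holomorphic functions extend across nowhere dense
analytic subsets \cite[Chapter~7]{GR}.  Applying this to locally constant functions
with values in $\{0,1\}$ shows that $U^\circ=U\cap Y^\circ$ is connected.

Fix $b\in U^\circ$, and let $c_1,\dots,c_k$ be the points of $\pi^{-1}(\pi(b))$.
By Proposition~\ref{prop:fibers}, each point of $U^\circ$ lies within
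$d_B$-distance $\eps=C(\diam_h\pi(U))^\alpha$ of some $c_j$.  The values of
$d_B(b,\cdot)$ on $U^\circ$ are therefore covered by the $k$ intervals of length
$2\eps$ centered at the numbers $d_B(b,c_j)$.  These values form an interval
containing $0$, because $U^\circ$ is connected.  Hence $d_B(b,\cdot)\le2k\eps$ on
$U^\circ$.  Since $d_B$ is continuous and $U^\circ$ is dense in $U\cap B$, the
proposition follows.
\end{proof}

We now use \L{}ojasiewicz's regularity theorem in the form of
\cite[Theorem~6.10]{BM}.  It states that for a compact connected subanalytic subset
$A$ of a Euclidean space there are $C,\eta>0$ such that any $x,x'\in A$ are joined
by a curve in $A$ of length at most $C|x-x'|^\eta$.  It applies to $(Y,h_Y)$, which
is a compact connected real algebraic set of projectors.  Let $\eta$ be the
resulting exponent.  If $Y$ is smooth, we can take $\eta=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
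Let $b\ne c$ be points of $B$, and join them by a curve in $Y$ of length at most
$r=Ch_Y(b,c)^\eta$.  Let $U$ be the component of the ball $\{h_Y(b,\cdot)<2r\}$
that contains this curve.  It is open because $Y$ is locally connected.  The map
$\pi$ is Lipschitz for $h_Y$, since $Y$ is compact and $\pi$ extends locally to a
holomorphic map on the ambient projective space.  Thus $\diam_h\pi(U)\le Cr$, and
Proposition~\ref{prop:diameter} gives
\begin{equation}\label{eq:holder}
  d_B(b,c)\le C\,h_Y(b,c)^\beta,\qquad \beta=\alpha\eta=\frac{\eta}{kD\ell}.
\end{equation}
By the triangle inequality, $d_B$ is uniformly continuous on the dense subset
$B\times B$ of $Y\times Y$.  It therefore extends uniquely to a continuous
pseudometric $\bar d$ on $Y$, which again satisfies \eqref{eq:holder}.  The
diameter bound in (2) follows from the triangle inequality through $y$.
\end{proof}

\subsection{Branch separation and independence of the locus}\label{sec:separation}

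\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
We separate points as in \cite[Section~3.3]{Yang}.  Fix $y\in Y$.  By continuity,
\eqref{eq:lower} extends to
\[
  |F_\phi(\nu(y))-F_\phi(\nu(z))|\le\|d\phi\|_\infty\,\bar d(y,z)\qquad(z\in Y).
\]
Since the $F_\phi$ separate the points of $X$, the function $\bar d(y,\cdot)$ is
positive outside the finite set $\nu^{-1}(\nu(y))$.  Given $z\ne y$, choose
$0<r<h_Y(y,z)$ so that the sphere $\{h_Y(y,\cdot)=r\}$ misses this finite set.  On
this compact sphere, $\bar d(y,\cdot)\ge\eps$ for some $\eps>0$.  If $b,c\in B$ are
close to $y,z$ respectively, then every path from $b$ to $c$ crosses the sphere.
Hence $d_B(b,c)\ge\eps-\bar d(y,b)$.  Letting $b\to y$ and $c\to z$ gives
$\bar d(y,z)\ge\eps$.

So $\bar d$ is a metric.  The identity $Y\to(Y,\bar d)$ is a continuous bijection
from a compact space to a Hausdorff space, hence a homeomorphism.  Thus
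$(Y,\bar d)$ is compact and complete.  It contains $(B,d_B)$ as a dense subspace,
so it is the completion.  Assertion (4) follows, the extension to $R$ being $\rho$
itself.

Given $y,z\in Y$, take $b_j\to y$ and $c_j\to z$ in $B$, and join $b_j$ to $c_j$ by
a path of length at most $d_B(b_j,c_j)+1/j$.  Choose a point on each path that
bisects its length.  Any accumulation point of these points is a midpoint of $y$
and $z$.  A complete metric space in which all pairs have midpoints is geodesic
\cite[Theorem~2.4.16]{BBI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
The intersection of two admissible loci is admissible, so it suffices to compare
loci $B'\subset B$.  By \eqref{eq:g}, $g_{B'}$ is the restriction of $g_B$.  The set
$B\setminus B'$ is a finite union of submanifolds of real codimension at least two.
A piecewise smooth path in $B$ with endpoints in $B'$ can be reparametrized to be
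smooth.  By transversality, it is then a $C^1$ limit of paths in $B'$ with the same
endpoints, and the lengths converge.  Thus $d_{B'}=d_B$ on $B'\times B'$, and the
two continuous extensions to $Y\times Y$ agree.
\end{proof}

This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:intro-main}.

\subsection{Hypersurfaces}

\begin{corollary}\label{cor:hypersurfaces}
Let $X=\PP H^0(\PP^n,\mathcal O(d))$ with $n,d\ge1$, and let $B$ be the locus of
smooth hypersurfaces.  Then $\bar d(y,z)\le C\,h(y,z)^{1/d}$ for all $y,z\in X$.
\end{corollary}

\begin{proof}
The universal hypersurface is a proper submersion over $B$, so $B$ is admissible.
Here $m=n-1$, $G=\PP^n$, and $Y=X=\PP(V_d)$.  Hence $D=d$ and $k=\ell=\eta=1$ in
\eqref{eq:holder}.
\end{proof}

Yang obtains this bound by separate arguments for $d=1$, $d=2$, and $d\ge3$, shows
that the exponent cannot be improved, and identifies $\bar d$ with a constant
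multiple of the inner distance of \cite{ACL}; see
\cite[Theorem~3.8 and Corollary~5.9]{Yang}.  For general $X$ we do not claim that
the exponent in \eqref{eq:holder} is optimal.

\end{document}
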